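\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{$\alpha_i$-Metric Graphs: Centers and the Yushmanov--Chepoi Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In an $\alpha_i$-metric graph, two shortest paths that overlap in a terminal edge form a walk whose length exceeds the distance between its ends by at most $i$. Yushmanov and Chepoi conjectured in 1991 that the center of such a graph has diameter at most $i+2$. The best upper bound known, due to Dragan and Ducoffe, is $3i+2$. We lower this bound to $\lfloor 5(i+1)/2\rfloor$. We also construct, for every $i$, an $\alpha_i$-metric graph whose center has diameter $\lfloor 3i/2\rfloor+2$. Hence the conjecture is true for $i\le 1$ and false for every $i\ge 2$, even up to an additive constant. The lemma behind our upper bound also reduces the best known bound on the hyperbolicity of $\alpha_i$-metric graphs from $3(i+1)/2$ to $9(i+1)/8$, and it improves the additive errors of the known fast approximations of the radius, the diameter and all eccentricities. Finally, an $\alpha_2$-metric graph with $21$ vertices refutes the conjecture of Dragan and Ducoffe that the hyperbolicity is at most $(i+1)/2$.
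\medskip

{\it Keywords:} metric graph classes; $\alpha_i$-metric; center; radius; diameter; vertex eccentricity; hyperbolicity.
\end{abstract}

\section{Introduction}

In a tree, two shortest paths that overlap in a terminal edge always combine into a shortest path. The $\alpha_i$-metric property, studied by Yushmanov and Chepoi~\cite{YC}, allows this rule to fail by an additive error $i$. Throughout, graphs are finite, connected, simple and unweighted, and $i\ge 0$ is an integer. We write $d(u,v)$, or $d_G(u,v)$, for the distance in $G$, and $I(u,v)$ for the set of vertices on shortest $(u,v)$-paths. The \emph{slice} $S_k(u,v)$ consists of the vertices of $I(u,v)$ at distance $k$ from $u$. Put
$$\Delta(u,c,v)=d(u,c)+d(c,v)-d(u,v).$$
An edge $pq$ \emph{separates} $u$ from $v$ if $u$ is strictly closer to one of its ends and $v$ is strictly closer to the other. In that case $\Delta(u,p,v)=\Delta(u,q,v)$, and we call this number the \emph{defect}. The usual definition then reads as follows.
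\begin{description}
\item[$\alpha_i$-metric property:] if an edge $pq$ separates $u$ from $v$, then $\Delta(u,p,v)\le i$.
\end{description}
A graph with this property is \emph{$\alpha_i$-metric}. For instance, chordal graphs are $\alpha_1$-metric and distance-hereditary graphs are $\alpha_2$-metric (see~\cite{DD1,YC}).

The \emph{eccentricity} $e(v)$ is the largest distance from $v$ to a vertex of $G$, and $F(v)$ is the set of vertices at that distance. The smallest and the largest eccentricity are the \emph{radius} $rad(G)$ and the \emph{diameter} $diam(G)$. The \emph{center} $C(G)$ consists of the vertices of eccentricity $rad(G)$, and $diam(C(G))$ is the largest distance in $G$ between two of them. Vertices $x,y$ are \emph{mutually distant} if $x\in F(y)$ and $y\in F(x)$. A graph is \emph{$\delta$-hyperbolic} if all vertices $x,y,u,v$ satisfy
$$d(x,y)+d(u,v)\le \max\{d(x,u)+d(y,v),\ d(x,v)+d(y,u)\}+2\delta .$$
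The least such $\delta$ is its \emph{hyperbolicity}.

\medskip
\noindent
{\bf Related work.}
Chepoi~\cite{Ch88} proved that the center of a chordal graph has diameter at most $3$. Yushmanov and Chepoi~\cite{YC} conjectured that $diam(C(G))\le i+2$ for all $\alpha_i$-metric graphs (see the introduction of~\cite{DD1}). Dragan and Ducoffe~\cite{DD1} confirmed this for $i=1$, proved $diam(C(G))\le 3i+2$ in general, and asked whether $2i+1$ is a valid bound. They also approximated the radius, the diameter and all eccentricities within an additive $O(i)$ in linear time, and asked whether their error bounds for the radius and the diameter are sharp.

In a sequel~\cite{DD2}, they showed that $\alpha_i$-metric graphs are $3(i+1)/2$-hyperbolic. They conjectured that the correct bound is $(i+1)/2$ and proved it for $i\le 1$; see also~\cite{DDHV}. Approximation algorithms for eccentricities in hyperbolic graphs are given in~\cite{CDEHV,DG}. More recently, Ducoffe~\cite{Duc} obtained a linear-time algorithm for finding a central vertex in $\frac12$-hyperbolic graphs, which form a subclass of the $\alpha_1$-metric graphs. To our knowledge, the general bounds of~\cite{DD1,DD2} have not been improved.

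\medskip
\noindent
{\bf Our Contribution.}
Let $f(i)$ be the largest diameter of the center of an $\alpha_i$-metric graph. Our main result (Theorems~\ref{th:upper} and~\ref{th:lower}) is that, for every $i\ge 0$,
$$\left\lfloor \frac{3i}{2}\right\rfloor+2\ \le\ f(i)\ \le\ \left\lfloor \frac{5(i+1)}{2}\right\rfloor .$$
This decides the conjecture of Yushmanov and Chepoi for every value of $i$: it holds if and only if $i\le 1$. We do not determine $f(i)$ for $i\ge 2$, and the question whether $f(i)\le 2i+1$ for these $i$ remains open.

Section~\ref{sec:upper} contains the upper bounds. They all come from one inequality (Lemma~\ref{lm:key}), which limits how long a shortest path can stay at a constant distance from a given vertex. They are expressed through the constants
$$\mu=\left\lfloor \frac{i+3}{2}\right\rfloor,\qquad \theta=\left\lfloor \frac{5(i+1)}{4}\right\rfloor,\qquad \kappa=\theta+i+1=\left\lfloor \frac{9(i+1)}{4}\right\rfloor .$$
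Table~\ref{tab} compares them with the earlier bounds. In particular, the error bounds about which Dragan and Ducoffe asked are not sharp.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Known & This paper\\ \hline
$diam(C(G))$ & $3i+2$~\cite{DD1} & $\lfloor 5(i+1)/2\rfloor$\\
twice the hyperbolicity & $3(i+1)$~\cite{DD2} & $\kappa$\\ \hline
error for the diameter, $O(m)$ time & $3i+2$~\cite{DD1} & $\kappa$\\
error for the radius, $O(m)$ time & $(9i+5)/2$~\cite{DD1} & $\theta+\lceil\kappa/2\rceil$\\
error for the radius, $O(im)$ time & $2i+1$~\cite{DD1} & $\theta$\\
error for all eccentricities, $O(im)$ time & $3i+2$~\cite{DD1} & $\kappa$\\
same, by a spanning tree, $O(m)$ time & $7i+5$~\cite{DD1} & $2\theta+\kappa+1$\\
same, by a spanning tree, $O(im)$ time & $4i+3$~\cite{DD1} & $2\theta+1$\\ \hline
\end{tabular}
\medskip
\caption{Upper bounds for $\alpha_i$-metric graphs with $m$ edges. Every row is a strict improvement for all $i\ge 2$.}
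\label{tab}
\end{table}

Section~\ref{sec:lower} contains the constructions. We describe a way of attaching cones to a graph under which the $\alpha_i$-metric property is easy to check. Applied to a graph of words, it gives the lower bound on $f(i)$. Applied to a wheel, it disproves the hyperbolicity conjecture of~\cite{DD2}.

\section{Upper bounds for arbitrary $i\ge 0$}\label{sec:upper}

In this section $G$ is an $\alpha_i$-metric graph. We begin with an elementary lemma, which says that a metric triangle with a side of length one has short sides. The case $i=1$ is well known (see~\cite{BC,DD1}). Without a side of length one, metric triangles can be arbitrarily large already for $i=2$~\cite{DD2}.

\begin{lemma}\label{lm:merge}
Let $pq$ be an edge and let $y$ be a vertex with $d(p,y)=d(q,y)$. Then some $z\in I(p,y)\cap I(q,y)$ satisfies $d(p,z)=d(q,z)\le \mu$.
\end{lemma}
\begin{proof}
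The set $I(p,y)\cap I(q,y)$ contains $y$, and each of its vertices is equidistant from $p$ and $q$. Choose $z$ in this set with $k=d(p,z)\ge 1$ minimum. Let $p'\in I(p,z)$ and $q'\in I(q,z)$ be neighbors of $z$. If $d(q,p')\le k-1$, then $p'\in I(p,y)\cap I(q,y)$, against the choice of $z$. So $p'$ is closer to $p$ than to $q$. Likewise, $q'$ is closer to $q$ than to $p$. Thus $pq$ separates $p'$ from $q'$. As $d(p',q')\le 2$, we get $i\ge (k-1)+1+(k-1)-2=2k-3$, that is, $k\le\mu$. \qed
\end{proof}

The next lemma is our main tool. Under its hypothesis, a step from $c$ towards $v$ stays in the slice of $c$. The proof of the bound $3i+2$ in~\cite{DD1} already uses that distances to far vertices are monotone along $I(x,y)$. The new point is that this monotonicity keeps apart the shortest paths issuing from the two ends of the step, whereas Lemma~\ref{lm:merge} makes them meet.

\begin{lemma}\label{lm:key}
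Let $c\in I(x,y)$ and let $v$ be any vertex. If $\Delta(x,c,v)\ge i+1$, then $\Delta(y,c,v)\le i+\mu$.
\end{lemma}
\begin{proof}
Suppose that $\Delta(y,c,v)>i+\mu$, and put $\rho=d(c,v)$. Since $\Delta(x,c,v)>0$, we have $c\ne v$. Let $c'$ be a neighbor of $c$ with $d(c',v)=\rho-1$. By the $\alpha_i$-metric property, $cc'$ separates neither $x$ nor $y$ from $v$. Hence $d(x,c')\le d(x,c)$ and $d(y,c')\le d(y,c)$. As $c\in I(x,y)$, both are equalities. By Lemma~\ref{lm:merge}, there is a vertex $z\in I(c,y)\cap I(c',y)$ with $d(c,z)=d(c',z)\le\mu$. We distinguish two cases.
\begin{itemize}
\item Case $d(z,v)<\rho$. Along a shortest path from $c$ to $z$, some vertex $p$ with $d(p,v)=\rho$ is followed by a vertex $q$ with $d(q,v)=\rho-1$. This path is part of a shortest $(x,y)$-path, so $d(x,q)>d(x,p)\ge d(x,c)$. Thus $pq$ separates $x$ from $v$, with defect $\Delta(x,p,v)\ge\Delta(x,c,v)>i$.
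\item Case $d(z,v)\ge\rho$. Along a shortest path from $c'$ to $z$, some vertex $p$ with $d(p,v)=\rho-1$ is followed by a vertex $q$ with $d(q,v)=\rho$. Here $d(y,p)>d(y,q)\ge d(y,c)-\mu$. Thus $pq$ separates $y$ from $v$, with defect $\Delta(y,q,v)\ge\Delta(y,c,v)-\mu>i$.
\end{itemize}
Each case violates the $\alpha_i$-metric property. \qed
\end{proof}

The following symmetric form strengthens a bound in~\cite[Lemma~4]{DD1}, where the error term is $2i+1$.

\begin{lemma}\label{lm:sym}
Every $c\in I(x,y)$ and every vertex $v$ satisfy
$$d(c,v)\le\max\{d(x,v)-d(x,c),\ d(y,v)-d(y,c)\}+\theta .$$
\end{lemma}
\begin{proof}
Put $a=\Delta(x,c,v)$ and $b=\Delta(y,c,v)$. The claim is that $\min\{a,b\}\le\theta$. As $\theta\ge i+1$, we may assume $a,b\ge i+1$.

Suppose $a>i+1$, and let $c'\in I(x,c)$ be a neighbor of $c$. If $d(c',v)>d(c,v)$, then $cc'$ separates $x$ from $v$ and $a\le i$. If $d(c',v)<d(c,v)$, then $cc'$ separates $y$ from $v$ and $b\le i$. So $d(c',v)=d(c,v)$, and replacing $c$ by $c'$ turns $(a,b)$ into $(a-1,b+1)$. Repeat this until the first entry is $i+1$. Lemma~\ref{lm:key} then gives $a+b\le 2i+1+\mu=\lfloor 5(i+1)/2\rfloor$, whence $\min\{a,b\}\le\theta$. \qed
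\end{proof}

\subsection{Centers of $\alpha_i$-metric graphs}

\begin{theorem}\label{th:upper}
Every $\alpha_i$-metric graph $G$ satisfies $diam(C(G))\le\lfloor 5(i+1)/2\rfloor$. More generally, for every integer $k\ge 0$, two vertices of eccentricity at most $rad(G)+k$ are at distance at most $\lfloor 5(i+1)/2\rfloor+2k$.
\end{theorem}
\begin{proof}
Let $e(x),e(y)\le rad(G)+k$. We may assume $d(x,y)\ge i+1+k$. Choose $c\in S_{i+1+k}(x,y)$ and $v\in F(c)$. Since $d(c,v)\ge rad(G)$, we have
$$\Delta(x,c,v)\ge d(x,c)-k=i+1,\qquad \Delta(y,c,v)\ge d(y,c)-k .$$
By Lemma~\ref{lm:key}, $d(y,c)\le i+\mu+k$. Hence $d(x,y)\le 2i+1+\mu+2k=\lfloor 5(i+1)/2\rfloor+2k$. \qed
\end{proof}

The number $\mu$ enters only through Lemma~\ref{lm:merge}. If $G$ satisfies the \emph{triangle condition}, which is the statement of that lemma with $1$ in place of $\mu$, the same proof gives $diam(C(G))\le 2i+2$.

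\subsection{Hyperbolicity of $\alpha_i$-metric graphs}

\begin{theorem}\label{th:hyp}
Every $\alpha_i$-metric graph is $\kappa/2$-hyperbolic, and hence $9(i+1)/8$-hyperbolic.
\end{theorem}
\begin{proof}
Take vertices $x,y,u,v$ and put $D=d(x,y)$. For $z\in\{u,v\}$ define
$$g_z(k)=\max\{d(x,z)-k,\ d(y,z)-D+k\}.$$
The two terms agree at $k_z=(D+d(x,z)-d(y,z))/2$, and $0\le k_z\le D$. Assume by symmetry that $k_u\le k_v$, and fix $k=\lceil k_u\rceil$. Since $k_u\le k\le k_v+\frac12$,
$$g_u(k)=d(y,u)-D+k,\qquad g_v(k)\le d(x,v)-k+1 .$$

As in~\cite[Lemma~4]{DD1}, let $c$ be a vertex of $S_k(x,y)$ closest to $u$. If $c\ne u$, a neighbor $c'\in I(c,u)$ of $c$ lies outside the slice, so $cc'$ separates $x$ or $y$ from $u$. Therefore $\min\{\Delta(x,c,u),\Delta(y,c,u)\}\le i$, which also holds when $c=u$. This says that $d(c,u)\le g_u(k)+i$. By Lemma~\ref{lm:sym}, $d(c,v)\le g_v(k)+\theta$. Adding the two bounds, we obtain
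$$d(u,v)\le d(y,u)+d(x,v)-D+i+\theta+1,$$
and the theorem follows from $i+\theta+1=\kappa$. \qed
\end{proof}

\subsection{Approximating radii, diameters and all eccentricities}

The algorithms below are those of~\cite{DD1}, which in turn follow~\cite{CDEHV,DG}. Only the estimates are new.

\begin{theorem}\label{th:appr}
Let $G$ be an $\alpha_i$-metric graph, let $z$ be a vertex, and let $x\in F(z)$ and $y\in F(x)$. Let $c$ be a middle vertex of a shortest $(x,y)$-path, and let $T$ be a breadth-first-search tree rooted at $c$. Then, for every vertex $v$:
\begin{enumerate}
\item[$(a)$] $e(x)\ge diam(G)-\kappa$, \ $e(c)\le rad(G)+\theta+\lceil\kappa/2\rceil$, and $e(v)\le e_T(v)\le e(v)+2\theta+\kappa+1$;
\item[$(b)$] if $x,y$ are mutually distant, then $e(c)\le rad(G)+\theta$, \ $e_T(v)\le e(v)+2\theta+1$, and $e(v)-\kappa\le\max\{d(x,v),d(y,v)\}\le e(v)$.
\end{enumerate}
If $G$ has $m$ edges, the vertices and estimates can be computed in $O(m)$ time for $(a)$ and in $O((i+1)m)$ time for $(b)$.
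\end{theorem}
\begin{proof}
Theorem~\ref{th:hyp}, applied to $z,x$ and a diametral pair, gives $d(z,x)+diam(G)\le d(z,x)+e(x)+\kappa$. This is the first claim. Put $D=d(x,y)=e(x)$ and $g=e(y)-D$. Then $0\le g\le\kappa$, and $g=0$ in case $(b)$. By Lemma~\ref{lm:sym}, every vertex $v$ satisfies
$$d(c,v)\le\max\{d(x,v),d(y,v)\}-\lfloor D/2\rfloor+\theta .$$
Hence
$$e(c)\le\lceil D/2\rceil+g+\theta=\lceil (e(y)+g)/2\rceil+\theta\le rad(G)+\lceil g/2\rceil+\theta .$$
The same two bounds give $e(v)\le e_T(v)\le d(v,c)+e(c)\le e(v)+2\theta+g+1$. In case $(b)$, Theorem~\ref{th:hyp} applied to $x,y,v$ and a vertex of $F(v)$ gives $D+e(v)\le D+\max\{d(x,v),d(y,v)\}+\kappa$.

Part $(a)$ needs three breadth-first searches and the eccentricities of a tree, all computable in linear time. For $(b)$, move repeatedly to a furthest vertex until the eccentricity stops growing. By $(a)$, this takes $O(\kappa)$ searches. \qed
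\end{proof}

\section{Graphs with large centers or large hyperbolicity}\label{sec:lower}

Throughout this section, $w=\lfloor i/2\rfloor+1$. Distances between sets are minimum distances.

\subsection{Cones over shortest paths}

Let $K$ be a shortest path in a graph $B$. The \emph{cone} over $K$ has one vertex for each nonempty subpath of $K$. Two subpaths are joined if one arises from the other by adding a single vertex. One-vertex subpaths are identified with the corresponding vertices of $B$. The other vertices of the cone are \emph{new}, and the vertex representing $K$ itself is the \emph{apex}.

Let $G$ be obtained from $B$ by attaching cones over several shortest paths, with separate new vertices for each cone. For a new vertex $u$, let $S(u)\subseteq V(B)$ be the vertex set of its subpath. For $u\in V(B)$, let $S(u)=\{u\}$. Put $h(u)=|S(u)|-1$. If $u,u'$ are new vertices of the same cone and $S(u)\cap S(u')\ne\emptyset$, put $\omega(u,u')=|S(u)\cap S(u')|-1$. In all other cases, put $\omega(u,u')=0$.

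\begin{lemma}\label{lm:cone}
All vertices $u,u'$ of $G$ satisfy
$$d_G(u,u')=h(u)+h(u')+d_B(S(u),S(u'))-2\omega(u,u').$$
In particular, two vertices of the cone over $K$ are at distance at most the length of $K$.
\end{lemma}
\begin{proof}
Fix $p\in V(B)$. Adding a vertex to a subpath raises $h$ by one and lowers the distance to $p$ by zero or one. So $h(u)+d_B(S(u),p)$ changes by at most one along each edge of $G$. It vanishes at $p$, and hence is at most $d_G(u,p)$. Equality follows by shrinking $S(u)$ to a vertex closest to $p$. Consequently, the least length of a $(u,u')$-walk meeting $B$ is $h(u)+h(u')+d_B(S(u),S(u'))$.

A walk avoiding $B$ stays in one cone. Number the vertices of its base path, and write $S(u)=[l,r]$ and $S(u')=[l',r']$. Each step moves one endpoint by one, so the walk has length at least $|l-l'|+|r-r'|$. If the two subpaths are disjoint, this equals $h(u)+h(u')+2d_B(S(u),S(u'))$, and the walk is no shortcut. If they meet, it equals $h(u)+h(u')-2\omega(u,u')$, a length attained by passing through their intersection. This proves the formula. For two subpaths of $K$, the formula is at most the length of the smallest subpath containing both. \qed
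\end{proof}

\begin{lemma}\label{lm:crit}
Suppose that all cones are taken over paths of length at most $w$, and that $G$ is not $\alpha_i$-metric. Then there are an edge $pq$ of $B$ and vertices $u,u'$ of $G$ with the following properties, where $S=S(u)$, $S'=S(u')$, $s=d_B(S,p)$ and $s'=d_B(S',q)$:
\begin{gather}
d_B(S,q)=s+1,\qquad d_B(S',p)=s'+1,\label{eq:sep}\\
d_G(u,q)>w,\qquad d_G(u',p)>w,\label{eq:far}\\
\Delta:=s+1+s'-d_B(S,S')+2\omega(u,u')>i.\label{eq:def}
\end{gather}
\end{lemma}
\begin{proof}
Take an edge $pq$ of $G$ that separates $u$ from $u'$ with defect greater than $i$, where $u$ is closer to $p$. Since $d_G(u,u')\ge d_G(u',p)-d_G(u,p)$, the defect is at most $2d_G(u,p)$. So $d_G(u,p)\ge w$, and similarly $d_G(u',q)\ge w$. This gives~(\ref{eq:far}).

Suppose that $pq$ is an edge of a cone, say with $S(p)\subset S(q)$. By~(\ref{eq:far}) and Lemma~\ref{lm:cone}, $u'$ is not in this cone. The same lemma then gives
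$$d_G(u',q)-d_G(u',p)=1+d_B(S',S(q))-d_B(S',S(p))\ge 0,$$
although $u'$ is closer to $q$. So $pq$ is an edge of $B$. Now Lemma~\ref{lm:cone} gives~(\ref{eq:sep}) and shows that $\Delta$ is the defect. \qed
\end{proof}

\subsection{Centers of diameter $\lfloor 3i/2\rfloor+2$}

Put $b=\lceil i/2\rceil$ and $D=2w+b$. Then
$$w-1\le b\le w,\qquad w+b=i+1,\qquad D=\lfloor 3i/2\rfloor+2 .$$
Let $M=\{w,\dots,w+b\}$. For $0\le t\le D$, let $\ell(t)=\min\{t,w,D-t\}$, and let $\pi(t)$ be the element of $M$ closest to $t$. Thus $|t-\pi(t)|=w-\ell(t)$. Fix an alphabet $A$ with $w+1$ letters.

The vertices of the graph $B$ are the pairs $p=(t,\sigma)$, where $0\le t\le D$ and $\sigma$ is a word over $A$ of length $\ell(t)$. We call $t=t(p)$ the \emph{level} of $p$. Two distinct vertices are adjacent if their levels differ by at most one and
\begin{itemize}
\item their words have the same length and differ in at most one position, or
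\item their words have different lengths and the shorter is a prefix of the longer.
\end{itemize}
Along an edge of the first kind, either the level stays the same or both levels are in $M$. Along an edge of the second kind, $\pi$ stays the same. The map $(t,\sigma)\mapsto(D-t,\sigma)$ is an automorphism of $B$.

\begin{lemma}\label{lm:words}
Let $p=(t,\sigma)$ and $q=(t',\sigma')$, and let $H$ be the number of positions $j\le\min\{\ell(t),\ell(t')\}$ with $\sigma_j\ne\sigma'_j$. Then
\begin{equation}\label{eq:words}
d_B(p,q)=|t-t'|-|\pi(t)-\pi(t')|+\max\{H,\ |\pi(t)-\pi(t')|\}.
\end{equation}
Moreover, if $d_B(p,q)>w$, then $d_B(p,q)=|t-t'|$.
\end{lemma}
\begin{proof}
Walk monotonically from level $t$ to level $t'$. Whenever a letter is appended, use the letter of $\sigma'$ at that position if there is one. Each of the $|\pi(t)-\pi(t')|$ steps inside $M$ can correct one of the $H$ wrong letters. Correct the remaining ones at level $t'$, one per step. This proves ``$\le$''.

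For the converse, fix $q$. The right-hand side of~(\ref{eq:words}) vanishes for $p=q$, so it suffices to show that it changes by at most one when $p$ moves along an edge. Along an edge of the first kind, $|t-t'|-|\pi(t)-\pi(t')|$ is unchanged and the maximum changes by at most one. When a letter is appended, $\pi(t)$ is unchanged and $|t-t'|$ changes by one. The number $H$ changes only if the new position is at most $\ell(t')$. In that case the step goes towards level $t'$, so $|t-t'|$ drops by one while $H$ grows by one. This proves~(\ref{eq:words}).

Finally, suppose $d_B(p,q)\ne|t-t'|$, that is, $H>|\pi(t)-\pi(t')|$. Then $t$ and $t'$ do not lie strictly on opposite sides of $M$, since otherwise $H\le w-1\le b=|\pi(t)-\pi(t')|$. Hence $d_B(p,q)=|\ell(t)-\ell(t')|+H\le\max\{\ell(t),\ell(t')\}\le w$. \qed
\end{proof}

For a letter $a$, the vertices $(t,a^w)$ with $t\in M$ form a shortest path $K_a$ of length $b$. Let $m_a(p)$ be the number of letters of the word of $p$ that differ from $a$. For $S\subseteq V(B)$, let $\lambda(t,S)=\min_{z\in S}|t-t(z)|$. By~(\ref{eq:words}), every subpath $S$ of $K_a$ and every vertex $p$ of level $t$ satisfy
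\begin{equation}\label{eq:toK}
d_B(p,S)=w-\ell(t)+\max\{m_a(p),\ \lambda(\pi(t),S)\}.
\end{equation}
In particular, $d_B(K_a,K_{a'})=w$ for $a\ne a'$.

\begin{lemma}\label{lm:alpha}
The graph obtained from $B$ by attaching a cone over every $K_a$ is $\alpha_i$-metric.
\end{lemma}
\begin{proof}
Suppose not. As $b\le w$, Lemma~\ref{lm:crit} applies, and we use its notation.

\medskip\noindent
{\sl Case 1: The words of $p$ and $q$ have different lengths.}
By symmetry, we may assume $t(q)=t(p)+1\le w$. By~(\ref{eq:toK}), no subpath of any $K_a$ is closer to $p$ than to $q$. So $u\in V(B)$. By~(\ref{eq:far}) and Lemma~\ref{lm:words}, $|t(u)-t(q)|=d_B(u,q)>w$. Since $u$ is closer to $p$, we have $t(u)<t(q)$. Hence $t(u)<0$, which is absurd.

\medskip\noindent
{\sl Case 2: The words of $p$ and $q$ have the same length $\ell$.}
We claim that $u$ is of one of the following two types.
\begin{description}
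\item[Letter type:] $u$ is a new vertex of the cone over some $K_a$, $m_a(q)>m_a(p)$, and $s+1=w-\ell+m_a(q)\le w$.
\item[Level type:] $t(p)$ and $t(q)$ are distinct elements of $M$, $s+1=\lambda(t(q),S)$, and all levels of $S$ lie on the same side of $t(q)$ as $t(p)$.
\end{description}
If $u\in V(B)$, then $s+1=|t(u)-t(q)|$ by~(\ref{eq:far}) and Lemma~\ref{lm:words}, while $|t(u)-t(p)|\le s$. So $u$ is of level type. If $u$ is new, consider a term attaining the maximum in~(\ref{eq:toK}) for $d_B(q,S)$. By~(\ref{eq:sep}), this term is larger at $q$ than at $p$. The term $m_a$ gives the letter type and the term $\lambda$ gives the level type. The same classification applies to $u'$, with $p$ and $q$ exchanged.

If both vertices are of level type, then $d_B(S,S')\ge s+1+s'$, so $\Delta\le 0$.

If both are of letter type, then their letters are different, because $m_a$ cannot both increase and decrease from $p$ to $q$. So $d_B(S,S')\ge w$, and $\Delta\le 2(w-1)+1-w=w-1\le i$.

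It remains, up to symmetry, to consider $u$ of letter type with letter $a$ and $u'$ of level type, where $t(q)=t(p)+1$. Then $t(q)\ge w+1$. The smallest level in $S'$ is $t(q)+s'$, and all levels in $S$ are at most $w+b$.
\begin{itemize}
\item If $\omega(u,u')=0$, we use $d_B(S,S')\ge t(q)+s'-(w+b)$ and obtain
$$\Delta\le (s+1)+w+b-t(q)\le w+b-1=i .$$
\item If $\omega(u,u')>0$, then $S'$ is a subpath of $K_a$. By~(\ref{eq:toK}), $s+1=m_a(q)\le s'$. Also $\omega(u,u')\le w+b-t(q)-s'$. Hence
$$\Delta\le 2s'+2(w+b-t(q)-s')\le 2(b-1)\le i .$$
\end{itemize}
Every possibility contradicts~(\ref{eq:def}). \qed
\end{proof}

\begin{theorem}\label{th:lower}
For every $i\ge 0$, there is an $\alpha_i$-metric graph $G$ with $diam(C(G))=\lfloor 3i/2\rfloor+2$.
\end{theorem}
\begin{proof}
Take the graph of Lemma~\ref{lm:alpha}. For each letter $a$, attach a path of length $w$ to the apex of the cone over $K_a$, and call its free end $v_a$. Let $G$ be the resulting graph. Adding a pendant vertex preserves the $\alpha_i$-metric property: the new edge has defect zero, and for every other edge the new vertex behaves like its neighbor. So $G$ is $\alpha_i$-metric.

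Let $p=(t,\sigma)\in V(B)$. By Lemma~\ref{lm:cone} and~(\ref{eq:toK}),
$$d_G(p,v_a)=w+b+d_B(p,K_a)=D-\ell(t)+m_a(p)\le D,$$
with equality exactly when $a$ does not occur in $\sigma$. Such a letter exists, because $|A|>w$. The vertices of the cones are within distance $b+w+b\le D$ of $p$, and those of $B$ are within distance $D$ by Lemma~\ref{lm:words}. Thus $e(p)=D$.

A vertex outside $B$ belongs to the cone or the pendant path of some letter $a$. For $a'\ne a$, every path from this vertex to $v_{a'}$ meets $K_a$, and $d_G(K_a,v_{a'})=D$. So its eccentricity exceeds $D$.

Hence $C(G)=V(B)$ and $rad(G)=D$. The two vertices of levels $0$ and $D$ are at distance $D$, so $diam(C(G))=D$. \qed
\end{proof}

For $i=2$, the graph $G$ has $35$ vertices and its center has diameter $5$.

\begin{corollary}
The inequality $diam(C(G))\le i+2$ holds for all $\alpha_i$-metric graphs $G$ if and only if $i\le 1$.
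\end{corollary}
\begin{proof}
For $i=0$, it follows from Theorem~\ref{th:upper}. For $i=1$, it is the result of Dragan and Ducoffe~\cite{DD1} that the center of an $\alpha_1$-metric graph has diameter at most $3$. For $i\ge 2$, we have $\lfloor 3i/2\rfloor+2>i+2$, and Theorem~\ref{th:lower} applies. \qed
\end{proof}

\subsection{An $\alpha_2$-metric graph that is not $3/2$-hyperbolic}

\begin{theorem}\label{th:wheel}
There is an $\alpha_2$-metric graph with $21$ vertices and hyperbolicity at least $2$. Hence $\alpha_i$-metric graphs need not be $(i+1)/2$-hyperbolic.
\end{theorem}
\begin{proof}
Let $B$ be the wheel formed by a cycle $r_0r_1\dots r_7$, its rim, and a hub adjacent to every rim vertex. Attach cones over the four paths $r_{2j}r_{2j+1}r_{2j+2}$, with indices modulo $8$. This adds $12$ vertices. By Lemma~\ref{lm:cone}, consecutive apexes are at distance $4$ and opposite apexes at distance $6$. The three distance sums of the four apexes are $12$, $8$ and $8$, so the hyperbolicity is at least $2$.

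Suppose that the graph is not $\alpha_2$-metric, and apply Lemma~\ref{lm:crit} with $w=2$. Since $B$ has diameter $2$, we have $s,s'\le 1$, and $u,u'$ are new vertices. If $S\cap S'=\emptyset$, then $\Delta\le 2$. So $S\cup S'$ is an arc of the rim with at most five vertices.

Suppose $s=s'=1$. By~(\ref{eq:sep}), $p$ and $q$ are rim vertices outside this arc, each adjacent to one of its ends. As $p$ and $q$ are adjacent, the rim would have at most seven vertices, which is false.

So we may assume $s=0$, that is, $p\in S\setminus S'$. Now $\Delta>2$ forces $\omega(u,u')>0$. Thus $S$ and $S'$ lie in the same three-vertex path and both contain its middle vertex. Then $p$ is an end of this path and $d_B(S',p)=1$. Hence $s'=0$, and $q\in S'\setminus S$ is the other end. But the two ends are not adjacent, a contradiction. \qed
\end{proof}

\section{Concluding remarks}

The conjectured bounds on the diameter of the center and on the hyperbolicity both fail at $i=2$, the first value for which they were open. The optimal bounds remain unknown.
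\begin{itemize}
\item[1.] What is the exact value of $f(i)$? We have $f(0)=2$, $f(1)=3$ and $5\le f(2)\le 7$. In particular,
\begin{itemize}
\item[i)] does $f(i)/i$ converge, and if so, to which number in $[3/2,5/2]$?
\item[ii)] is $f(i)\le 2i+1$ for all $i\ge 1$, as asked in~\cite{DD1}?
\end{itemize}
\item[2.] Can the term $\mu$ in Lemma~\ref{lm:key} be reduced? Replacing it by a constant would give $f(i)\le 2i+O(1)$ and hyperbolicity at most $i+O(1)$.
\item[3.] Theorem~\ref{th:wheel} exceeds the bound conjectured in~\cite{DD2} by only $1/2$. Is the hyperbolicity of $\alpha_i$-metric graphs at most $i/2+O(1)$?
\end{itemize}

\end{document}
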